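\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dl}{\dot{\lambda}}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Short Proof of Singularity Formation]
{A Short Proof of Singularity Formation in the Critical $O(3)$ $\sigma$-Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rodnianski and Sterbenz on stable
finite time blowup for $k$-equivariant wave maps from $\R^{2+1}$ to $\Sp^2$. The proof covers
all of their initial data and gives both of their bounds on the rate. It also applies to
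$k=3$, needs no spatial weights, and lowers the power of the logarithm in the upper bound. It
consists of one energy estimate for the defect in the Bogomol'nyi equation, followed by two
applications of local energy conservation.
\end{abstract}

\maketitle

\section{Introduction}

The $O(3)$ $\sigma$-model is the field theory of maps $\Phi:\R^{2+1}\to\Sp^2\subset\R^3$ with
Lagrangian density $\frac12\pa^\alpha\Phi\cdot\pa_\alpha\Phi$. Its equation of motion is the
wave map equation
\begin{equation}\label{WM}
  \pa_t^2\Phi-\Delta\Phi=\big(|\nabla\Phi|^2-|\pa_t\Phi|^2\big)\Phi ,
\end{equation}
and its energy $E[\Phi]=\frac12\int_{\R^2}(|\pa_t\Phi|^2+|\nabla\Phi|^2)\,dx$ is conserved and
scale invariant. A map of degree $k\geq1$ has energy at least $4\pi k$, and the minimum is
attained by harmonic maps of every size \cite{BP}. Rodnianski and Sterbenz \cite{RS} proved
that for $k\geq4$ an equivariant harmonic map, pushed gently toward smaller scales, collapses
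in finite time. The purpose of this paper is to prove their theorem in a few pages.

\begin{thm}\label{rough_thm}
Let $k\geq3$. For every sufficiently small $\epsilon>0$ there are smooth $k$-equivariant data
of energy $4\pi k+\epsilon^2$ whose solution $\Phi$ of \eqref{WM} is smooth on a finite
interval $[0,T)$ and becomes singular at time $T$. One has
$\Phi=\underline\Phi+\mathcal R$, where each $\underline\Phi(t)$ is a harmonic map and
$E[\mathcal R]\lesssim\epsilon^2$. For every $M>0$ and all $t$ close enough to $T$,
\[
  \frac{M}{T-t}\ \leq\ \sup_x|\nabla\underline\Phi(t,x)|\ \leq\
  \frac1M\,\frac{\sqrt{|\log(T-t)|}}{T-t}.
\]
These conclusions persist under small equivariant perturbations of the data.
\end{thm}

The regularity theory for symmetric wave maps goes back to Christodoulou, Shatah and
Tahvildar-Zadeh \cite{CT,ST}, who excluded concentration at the self-similar rate. Struwe
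\cite{St} showed that an equivariant singularity must carry a harmonic map, and Jendrej and
Lawrie \cite{JL} obtained the full decomposition into bubbles. The first singular solutions
were those of \cite{RS} and, for $k=1$ and by a different method, those of Krieger, Schlag and
Tataru \cite{KST}. See \cite{JYZ} for references to recent constructions.

We know of two earlier proofs of stable blowup in the classes considered here. The proof in
\cite{RS} corrects the soliton to second order and controls the remainder by a weighted
Morawetz estimate, iterated over a sequence of time intervals. It also uses decay at spacelike
infinity, coercivity estimates obtained by compactness, and the vanishing of an explicitly
computed constant. Rapha\"el and Rodnianski \cite{RR} replaced the Morawetz estimate by global
and localized energy estimates around a truncated approximate self-similar profile of high
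order. For an open set of data near that profile they found the exact rate, in which the power
of the logarithm is $1/(2k-2)$ when $k\geq2$, and they also treated $k=1$. We do not recover
those finer results.

\subsection{The equivariant reduction and a modulational form of the theorem}

A $k$-equivariant map has the form
$\Phi=(\sin\phi\cos k\theta,\sin\phi\sin k\theta,\cos\phi)$ with $\phi=\phi(t,r)$. For such
maps \eqref{WM} reads
\begin{equation}\label{eq}
  \phi_{tt}=\phi_{rr}+\frac1r\phi_r-k^2\frac{\sin2\phi}{2r^2},
  \qquad \phi(t,0)=0,\quad\phi(t,\infty)=\pi .
\end{equation}
The soliton and the generator of its dilations are
\[
  I(r)=2\arctan r^k,\qquad J=rI'=k\sin I=\frac{2k}{r^k+r^{-k}} .
\]
We write $f_\lambda(r)=f(\lambda r)$, denote the norm of $L^2=L^2(r\,dr)$ by $\|\cdot\|$, and
set
\[
  \|f\|_X^2=\|f'\|^2+\|f/r\|^2,\qquad
  \|(f,g)\|_{\HH}^2=\|f\|_X^2+\|f'\|_X^2+\|g\|^2+\|g\|_X^2 .
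\]
Equation \eqref{eq} is locally well posed for $(\phi-I,\phi_t)\in\HH$; see
Appendix~\ref{local_app}.

\begin{thm}\label{main_thm}
For each $k\geq3$ there is $c_*>0$ with the following property. Suppose that
$0<\epsilon\leq c_*$ and
\begin{equation}\label{data}
  \phi(0)=I+u_0,\qquad \phi_t(0)=\epsilon J+g_0,\qquad
  \|(u_0,g_0)\|_{\HH}\leq c_*\epsilon .
\end{equation}
Then the solution of \eqref{eq} has a finite lifespan $T\simeq\epsilon^{-1}$. There is an
increasing $C^1$ function $\lambda$ on $[0,T)$, with $\lambda(0)=1$, such that
$u=\phi-I_\lambda$ satisfies
\begin{equation}\label{remainder}
  \|u_t\|+\|u\|_X\lesssim\epsilon\qquad\text{on }[0,T).
\end{equation}
Moreover $(T-t)\lambda(t)\to\infty$ as $t\to T$, and for $t$ close to $T$,
\begin{equation}\label{rate}
  (T-t)\lambda(t)\ \lesssim\ |\log(T-t)|^{\frac{k}{3k-2}} .
\end{equation}
The implicit constants depend only on $k$.
\end{thm}

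\begin{rem}
This contains the modulational theorem of \cite{RS}, which is the most precise form of their
result. Their data are $(I+u_0,\ \epsilon\pi^{-1}\|J\|^{-2}J+g_0)$ with $c_0$ small,
$\epsilon\leq c_0^2$, $u_0\perp J$, and $(u_0,g_0)$ of size at most $c_0\epsilon$ in a weighted
norm that dominates ours. After renaming $\epsilon$, such data satisfy \eqref{data}. Since
$\frac k{3k-2}<\frac12$, our bounds imply theirs,
\[
  M\leq(T-t)\lambda(t)\leq c_0^{1/4}\sqrt{|\log(T-t)|}\qquad\text{for $t$ close to $T$},
\]
whatever the values of $M,c_0>0$.
\end{rem}

\begin{rem}
To deduce Theorem~\ref{rough_thm}, take the data $(I,\ \epsilon\pi^{-1/2}\|J\|^{-1}J)$. They
define a smooth map of energy $4\pi k+\epsilon^2$, and all nearby data in $\HH$ are covered by
Theorem~\ref{main_thm}. Let $\underline\Phi$ be the map with angle $I_\lambda$. Then
$\sup|\nabla\underline\Phi|\simeq\lambda$. Also
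$|\nabla\mathcal R|\lesssim|u_r|+|u|/r$ and $|\pa_t\mathcal R|\lesssim|\phi_t|+|u_t|$, so
\eqref{remainder} and conservation of energy give $E[\mathcal R]\lesssim\epsilon^2$.
\end{rem}

\section{Notation and an overview}

\subsection{Notation}

We fix $k\geq3$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $k$, and
$c_*$ is chosen last. The inner product of $L^2$ is $\ip{\cdot}{\cdot}$, a dot is a time
derivative, and $\Delta=\pa_r^2+r^{-1}\pa_r$. Functions in $X$ vanish at $0$ and $\infty$, and
$C_c^\infty(0,\infty)$ is dense in $X$. We use the elementary bounds
\begin{equation}\label{elem}
  \|f\|_\infty\leq\|f\|_X,\qquad \|f/r\|_\infty\leq\|f'\|_\infty,\qquad
  \|f/r^2\|\leq\|f'/r\|\qquad(f\in X).
\end{equation}
The first follows by integrating $(f^2)'$, and the others from
$f(r)/r=\int_0^1f'(\tau r)\,d\tau$. The assumption $k\geq3$ ensures that $rJ\in L^2$ and
$J\in L^1(r\,dr)$.

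\subsection{An overview}

We never use an evolution equation for $u=\phi-I_\lambda$, and we construct no correction to
$I_\lambda$. The unknowns are instead
\begin{equation}\label{pq}
  p=\phi_t,\qquad q=\phi_r-\frac kr\sin\phi .
\end{equation}
The function $q$ vanishes on every soliton and solves a wave equation with a positive
potential. The remainder $u$ enters only through error terms, and is bounded in terms of $q$
by integrating an ODE in $r$.

Let $b\approx\dl/\lambda^2$ be the speed at which the radius $1/\lambda$ shrinks. We subtract
one explicit term from each of $p$, $q$ and $q_t$. A single energy estimate shows that what is
left stays much smaller than $b$, and is eventually $O(b^3)$, in scale invariant norms. It
follows that $b$ varies slowly, which gives blowup with $(T-t)\lambda\simeq1/b$. Both bounds
on the rate then come from the local conservation law for $p^2+q^2$.

Several ingredients are borrowed. The use of the conjugate Hamiltonian $AA^*$ and the sign of
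the time derivative of its potential are from \cite{RS}, and our profile $K$ is, up to a
constant, the image under $A$ of their corrector. The idea of closing the argument with a
corrected energy for $AA^*$, without Morawetz estimates, is from \cite{RR}, and the functional
of Section~\ref{main_sect} is modelled on theirs. That paper also derives the rate from a flux
computation. The variable $q$, its wave equation for $k=1$, and the normalization
$\phi(t,1/\lambda)=\pi/2$ appear in the work of Bejenaru, Krieger and Tataru \cite{BKT} on
global solutions; variables of this kind go back at least to Gustafson, Kang and Tsai
\cite{GKT}. Kim, Kwon and Oh \cite{KKO} used nonlinear conjugated variables, with their own
profiles, to study blowup for the Chern--Simons--Schr\"odinger equation.
Section~\ref{lower_sect} is a short version of the characteristic argument of \cite{CT,ST}.
Our contribution is to combine these ideas so that the remaining machinery of \cite{RS,RR} is
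not needed. No result from these papers is assumed.

\section{The first order system and the conjugate Hamiltonian}

From now on $\phi$ is the solution with data \eqref{data}, and $[0,T)$ is its maximal interval
of existence. By Appendix~\ref{local_app}, $p$ and $q$ are continuous in time with values in
$X$ and $C^1$ in time with values in $L^2$. In particular $\phi$ is $C^1$ for $r>0$. Define
\[
  A_\phi=\pa_r-\frac{k\cos\phi}{r},\qquad A_\phi^*=-\pa_r-\frac{1+k\cos\phi}{r}.
\]
Differentiating \eqref{pq} and using \eqref{eq}, we obtain
\begin{equation}\label{system}
  q_t=A_\phi p,\qquad p_t=-A_\phi^*q .
\end{equation}
Hence $\pa_t\big(r(p^2+q^2)\big)=\pa_r(2rpq)$, and for every $C^1$ radius $R(t)>0$,
\begin{equation}\label{flux}
  \frac d{dt}\int_0^{R}(p^2+q^2)\,r\,dr=R\,\big[2pq+\dot R\,(p^2+q^2)\big]_{r=R}.
\end{equation}
The total $\|p\|^2+\|q\|^2=(E-4\pi k)/\pi$ is conserved, so by \eqref{data}
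\begin{equation}\label{energy}
  \|p\|+\|q\|\lesssim\epsilon .
\end{equation}

Since $\pa_r\cos\phi=-\sin\phi\,(q+kr^{-1}\sin\phi)$, we have
\begin{equation}\label{AA}
  A_\phi A_\phi^*=-\Delta+\frac{k^2+1+2k\cos\phi}{r^2}+\frac{k\sin\phi}{r}\,q .
\end{equation}
Differentiating the first equation of \eqref{system} in time therefore gives
\begin{equation}\label{wave}
  q_{tt}-\Delta q+\frac{k^2+1+2k\cos\phi}{r^2}\,q=\frac{k\sin\phi}{r}\,(p^2-q^2).
\end{equation}

When a scale $\lambda$ has been chosen we write $A=A_{I_\lambda}$. Solitons have $q=0$, so
\eqref{AA} gives
\begin{equation}\label{V}
  AA^*=-\Delta+V,\qquad V=\frac{k^2+1+2k\cos I_\lambda}{r^2},\qquad
  V_t=-2\,\frac{\dl}{\lambda}\,\frac{J_\lambda^2}{r^2}.
\end{equation}
As $(k-1)^2\leq r^2V\leq(k+1)^2$, we have $\|A^*f\|\simeq\|f\|_X$ for all $f\in X$.

For the rest of this section $\lambda=1$. We need the profiles
\[
  K=\tfrac12rJ,\qquad L=(rK)',
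\]
which belong to $X\cap L^2$. From $rJ'=kJ\cos I$ we get $(rJ)'=(1+k\cos I)J$, and then
\begin{equation}\label{profiles}
  AJ=0,\qquad A^*K=-(rJ)',\qquad AA^*K=-(k\cos I)'J=J^3/r .
\end{equation}

\begin{lem}\label{hardy}
Let $f\in X$. If $f(1)=0$, then
\begin{equation}\label{kernel}
  |f(r)|\leq2\,\Big|\int_1^r\min\Big(\frac r\rho,\frac\rho r\Big)^k|Af(\rho)|\,d\rho\,\Big| ,
\end{equation}
and consequently $\|f\|_X\lesssim\|Af\|$ and $\|f/r\|_\infty\lesssim\|Af\|_\infty$. The bound
$\|f\|_X\lesssim\|Af\|$ also holds if instead $\ip fJ=0$.
\end{lem}

\begin{proof}
Since $Af=J\,(f/J)'$, we have $f(r)=J(r)\int_1^rJ^{-1}Af\,d\rho$. For $\rho$ between $1$ and
$r$ one has $J(r)/J(\rho)\leq2\min(r/\rho,\rho/r)^k$, which proves \eqref{kernel}. The
$L^\infty$ bound is immediate. Young's inequality on the group $(\R^+,dr/r)$ gives
$\|f/r\|\lesssim\|Af\|$, and $\|f'\|\leq\|Af\|+k\|f/r\|$.

If $\ip fJ=0$, apply this to $\tilde f=f-f(1)J/k$, for which $A\tilde f=Af$. Then use
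$f=\tilde f-\ip{\tilde f}{J}\|J\|^{-2}J$ and $|\ip{\tilde f}J|\leq\|\tilde f/r\|\,\|rJ\|$.
\end{proof}

\section{Orbital stability}

We fix the scale of the soliton by the condition
\begin{equation}\label{scale}
  \phi(t,1/\lambda)=\pi/2 .
\end{equation}
This need not give $\lambda(0)=1$; we adjust for that at the end of Section~\ref{blowup_sect}.

\begin{lem}\label{orbit}
If \eqref{scale} holds at some time, then at that time $u=\phi-I_\lambda$ satisfies
\[
  \|u\|_X\lesssim\epsilon,\qquad \|u/r\|_\infty\lesssim\|q\|_X .
\]
\end{lem}

\begin{proof}
By scaling we may take $\lambda=1$. Then $u(1)=0$, and $q=u_r-kr^{-1}(\sin(I+u)-\sin I)$
implies
\[
  |Au|\leq|q|+ku^2/r .
\]
Let $\mu(R)=\sup_{[1/R,R]}|u|$. By \eqref{kernel} and Cauchy--Schwarz,
$\mu(R)\lesssim\|q\|+\mu(R)^2$. The function $\mu$ is continuous and $\mu(1)=0$, so
\eqref{energy} forces $\|u\|_\infty\lesssim\epsilon$. Lemma~\ref{hardy} now gives
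\[
  \|u\|_X\lesssim\|q\|+\epsilon\|u\|_X,\qquad
  \|u/r\|_\infty\lesssim\|q\|_\infty+\epsilon\|u/r\|_\infty .
\]
Both norms of $u$ are finite, so the last terms can be absorbed.
\end{proof}

\section{The effective dynamics and the blowup argument}

Given $\lambda$ satisfying \eqref{scale}, define the number $b$ and the functions $h,w,v$ by
\begin{equation}\label{decomp}
  p=b\lambda J_\lambda+h,\quad\ip h{J_\lambda}=0,\qquad
  q=b^2\lambda K_\lambda+w,\qquad q_t=b^3\lambda^2L_\lambda+v .
\end{equation}
Thus $b=\lambda\ip p{J_\lambda}\|J\|^{-2}$, and $|b|\lesssim\epsilon$ by \eqref{energy}. All
errors will be measured by the single quantity
\[
  m=|b|^3+\lambda^{-1}\big(\|v\|+\|w\|_X\big).
\]
By \eqref{decomp} and Lemma~\ref{orbit},
\begin{equation}\label{qu}
  \|q\|_X+\|u/r\|_\infty\lesssim\lambda\,(b^2+m).
\end{equation}
The symmetry $\phi(t,r)\mapsto\phi(\nu t,\nu r)$ multiplies $\lambda$ by $\nu$ and preserves
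$b$, $m$ and \eqref{energy}. So an estimate at a given time may be proved assuming that
$\lambda=1$ at that time.

In the next two propositions we work on a time interval on which $\lambda$ is a $C^1$ solution
of \eqref{scale} and
\begin{equation}\label{regime}
  b>0,\qquad m\leq b .
\end{equation}

\begin{prop}[Modulation estimates]\label{mod_prop}
We have
\begin{align}
  \|h\|_X&\lesssim\lambda m, & |\dl-b\lambda^2|&\lesssim\lambda^2m,\label{mod1}\\
  |\dot b|&\lesssim\lambda bm, & \|h_t+A^*w\|_\infty&\lesssim\lambda^2bm .\label{mod2}
\end{align}
\end{prop}

\begin{prop}[Main estimate]\label{main_prop}
The functional
\[
  \GG=\tfrac12\|v\|^2+\tfrac12\|A^*w\|^2-2b\lambda\,\ip{r^{-1}J_\lambda^2h}{w}
\]
satisfies $\lambda^{-2}\GG+b^6\simeq m^2$ and $\dot\GG\leq C\lambda^3m\,(b^4+m^2)$.
\end{prop}

We first deduce Theorem~\ref{main_thm}. The propositions are proved in Sections~\ref{mod_sect}
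and~\ref{main_sect}.

\subsection{Proof of the blowup}\label{blowup_sect}

Since $|u_0|\leq c_*\epsilon$, condition \eqref{scale} holds at $t=0$ for some
$\lambda_0=1+O(c_*\epsilon)$, and then $b(0)=\epsilon(1+O(c_*))$. We have
\[
  q(0)=u_0'-\frac kr\big(\sin(I+u_0)-\sin I\big),\qquad
  q_t(0)=\epsilon(A_\phi-A_I)J+A_\phi g_0 .
\]
Using \eqref{elem} and $|I'|\leq k/r$, we get $\|q(0)\|_X+\|q_t(0)\|\lesssim c_*\epsilon$. As
$\epsilon\leq c_*$, it follows that $m(0)\lesssim c_*\epsilon$.

Whenever \eqref{scale} and \eqref{regime} hold, \eqref{qu} gives $r\phi_r=k+rq\geq k/2$ at
$r=1/\lambda$. The implicit function theorem then continues $\lambda$ locally as a $C^1$
function, which is smooth if $\phi$ is. Let $\eta\in(0,1)$ be a small constant depending only
on $k$, and take $c_*\ll\eta$. Let $[0,T_1)\subset[0,T)$ be the maximal interval to which
$\lambda$ continues from $\lambda_0$ with
\begin{equation}\label{boot}
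  b>0,\qquad m<\eta b .
\end{equation}

For $\eta$ small, Proposition~\ref{mod_prop} shows that $\lambda$ is increasing on this
interval and that, in the variable $s=\log\lambda$,
\begin{equation}\label{slow}
  \Big|\frac{\dl}{b\lambda^2}-1\Big|\leq\frac1{10},\qquad |b_s|\leq\frac b{10}.
  \qquad\text{In particular,}\quad b\gtrsim\epsilon\lambda^{-1/10}.
\end{equation}
Put $z=\lambda^{-2}\GG+b^6\simeq m^2$. Since $\pa_s=(\lambda/\dl)\,\pa_t$,
Proposition~\ref{main_prop} gives
\[
  z_s\leq-2z+C\big(b^6+b^3m+\eta m^2\big)\leq-z+C'b^6 ,
\]
again for $\eta$ small. This fixes $\eta$. By \eqref{slow} we have
$(\lambda b^6)_s\geq\frac25\lambda b^6$, so $(\lambda z)_s\leq\frac52C'(\lambda b^6)_s$.
Integrating, we find
\begin{equation}\label{m_bound}
  m\lesssim b^3+c_*\epsilon\,\lambda^{-1/2}.
\end{equation}
Together with \eqref{slow} this gives $m/b\lesssim\epsilon^2+c_*$, and hence
$m\leq\frac12\eta b$ if $c_*$ is small.

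If $T_1<T$, then $\lambda\leq\|\phi/r\|_\infty$ is bounded on $[0,T_1)$ and has a limit at
$T_1$. The bounds just proved show that \eqref{boot} holds at $T_1$, so $\lambda$ continues
further, which is a contradiction. Thus $T_1=T$.

Next, \eqref{slow} gives
\[
  -\frac d{dt}\,\frac1{b\lambda}=\frac{\dl}{b\lambda^2}\Big(1+\frac{b_s}b\Big)\simeq1 .
\]
Since $1/(b\lambda)$ is positive, $T$ is finite. By \eqref{qu} we have
$\|\phi/r\|_\infty\lesssim\lambda$, so the continuation criterion of
Appendix~\ref{local_app} forces $\lambda\to\infty$ as $t\to T$. Then
$b\lambda\gtrsim\epsilon\lambda^{9/10}\to\infty$ as well, and integrating from $t$ to $T$
yields
\begin{equation}\label{Tb}
  (T-t)\lambda\simeq1/b .
\end{equation}
In particular $T\simeq\epsilon^{-1}$. Since $b^3\gtrsim\epsilon^3\lambda^{-3/10}$, the last
term in \eqref{m_bound} is eventually negligible:
\begin{equation}\label{m_late}
  m\lesssim b^3\qquad\text{for $t$ close to $T$.}
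\end{equation}

The bound \eqref{remainder} follows from Lemma~\ref{orbit} and
$\|u_t\|\leq\|p\|+\dl\lambda^{-2}\|J\|\lesssim\epsilon$. Replacing $\lambda$ by
$\lambda/\lambda_0$ achieves $\lambda(0)=1$. This changes $I_\lambda$ by $O(\epsilon)$ in $X$,
so it preserves \eqref{remainder}, and it does not affect the claims about the rate. We keep
the normalization \eqref{scale} below. By \eqref{Tb}, it remains to bound $b$ from below and to
show that $b\to0$.

\subsection{The upper bound on the rate}

Let $t$ be close to $T$, and set
\[
  R=b^{-2/k}\lambda^{-1},\qquad e=\int_0^R(p^2+q^2)\,r\,dr .
\]
By \eqref{mod1} and \eqref{m_late}, $\|h\|_X+\|w\|_X\lesssim\lambda b^3$. Hence $h$ and $w$
have norm $O(R\lambda b^3)=O(b^2)$ in $L^2(r\leq R)$. Since $\lambda R\geq1$, the decomposition
\eqref{decomp} gives $e\simeq b^2$.

At $r=R$ we have $J_\lambda\lesssim b^2$ and $K_\lambda\lesssim b$, so
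$|p|+|q|\lesssim\lambda b^3$ there. Also $|\dot R|\lesssim b^{1-2/k}\leq1$ by \eqref{slow}.
Thus \eqref{flux} gives $|\dot e|\lesssim\lambda b^{6-2/k}$, that is,
\[
  |e_s|\lesssim b^{5-\frac2k}\simeq e^{\frac52-\frac1k}.
\]
So $e^{\frac1k-\frac32}$ has bounded derivative in $s$, and $b^{\frac2k-3}\lesssim\log\lambda$
near $T$. Finally, $\epsilon\lambda^{9/10}\lesssim b\lambda\simeq(T-t)^{-1}$ shows that
$\log\lambda\lesssim|\log(T-t)|$ near $T$. With \eqref{Tb} this proves \eqref{rate}.

\subsection{The lower bound on the rate}\label{lower_sect}

Let $\psi_\pm=\sqrt r\,(p\pm q)$. The system \eqref{system} becomes
\[
  (\pa_t\mp\pa_r)\psi_\pm=\mp\frac{\frac12+k\cos\phi}{r}\,\psi_\mp .
\]
In the null coordinates $\xi=T-t-r$ and $\zeta=T-t+r$, this implies
\begin{equation}\label{null}
  |\pa_\zeta\psi_+|\leq k|\psi_-|/r,\qquad|\pa_\xi\psi_-|\leq k|\psi_+|/r .
\end{equation}
The functions $\psi_\pm$ are continuous, so these bounds can be integrated along every null
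line. For $R=T-t$ the right side of \eqref{flux} equals $-\psi_-^2$. Hence $\psi_-$ is square
integrable in $\zeta$ along the cone $\xi=0$.

Suppose that $b(t_n)\geq b_*>0$ for some $t_n\to T$. Let $(\xi_n,\zeta_n)$ be the point
$t=t_n$, $r=1/\lambda(t_n)$. By \eqref{Tb}, $r\simeq b\,(T-t)$ at this point. Therefore
$\zeta_n\to0$ and $0<\xi_n\leq(1-\kappa)\zeta_n$, with $\kappa>0$ depending only on $k$ and
$b_*$. Fix $\zeta_*\in(0,T)$ and take $n$ large. On the rectangle
$[0,\xi_n]\times[\zeta_n,\zeta_*]$ we have $2r=\zeta-\xi\geq\kappa\zeta$. Put
\[
  P(\xi)=\sup_{\zeta_n\leq\zeta\leq\zeta_*}|\psi_+(\xi,\zeta)|,\qquad
  Q(\xi)=\Big(\int_{\zeta_n}^{\zeta_*}\psi_-^2(\xi,\zeta)\,d\zeta\Big)^{1/2},
\]
and let $B=\sup_{0\leq\xi\leq\zeta_*/2}|\psi_+(\xi,\zeta_*)|$, which is finite and independent
of $n$. With $D=2k/\kappa$, integration of \eqref{null} gives
\[
  P(\xi)\leq B+D\zeta_n^{-1/2}Q(\xi),\qquad
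  Q(\xi)\leq Q(0)+D\zeta_n^{-1/2}\int_0^\xi P .
\]
Since $\xi_n\leq\zeta_n$, Gronwall's inequality yields
\[
  \zeta_n^{1/2}P(\xi_n)\leq\exp(D^2)\,\big(\zeta_n^{1/2}B+DQ(0)\big).
\]
The left side is at least the value of $r(p+q)$ at $(\xi_n,\zeta_n)$. By \eqref{decomp},
\eqref{mod1} and \eqref{m_late}, this value is $kb+O(b^2)\geq b_*$. Letting $n\to\infty$, we
obtain
\[
  b_*\leq D\exp(D^2)\Big(\int_0^{\zeta_*}\psi_-^2(0,\zeta)\,d\zeta\Big)^{1/2},
\]
which is false for small $\zeta_*$. Thus $b\to0$, and $(T-t)\lambda\to\infty$ by \eqref{Tb}.
This proves Theorem~\ref{main_thm}, given the two propositions.

\subsection{Derivation of the modulation estimates}\label{mod_sect}

\begin{proof}[Proof of Proposition~\ref{mod_prop}]
Take $\lambda=1$ at the time considered. We use \eqref{qu}, the inequalities
$b^3\leq m\leq b\lesssim\epsilon$, and the fact that $A-A_\phi$ and $A^*-A_\phi^*$ are
multiplications by a function of size at most $k|u|/r$.

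Since $AJ=0$, we have $Ah=Ap=q_t+(A-A_\phi)(bJ+h)$. By Lemmas~\ref{hardy} and~\ref{orbit},
\[
  \|h\|_X\lesssim\|q_t\|+b\|u/r\|_\infty+\|u\|_\infty\|h/r\|\lesssim m+\epsilon\|h\|_X ,
\]
so $\|h\|_X\lesssim m$. Differentiating \eqref{scale} gives $p=\dl\phi_r$ at $r=1$, that is,
$kb+h(1)=\dl\,(k+q(1))$. Hence $|\dl-b|\lesssim|h(1)|+b|q(1)|\lesssim m$. This proves
\eqref{mod1}, and also $|\dl|\lesssim b$.

By \eqref{system} and \eqref{profiles}, $p_t=b^2(rJ)'-A^*w+O(|uq|/r)$. By \eqref{decomp},
$p_t=h_t+\dot bJ+b\dl(rJ)'$. Comparing the two,
\begin{equation}\label{ht}
  \|h_t+A^*w+\dot bJ\|_\infty\lesssim b\,|\dl-b|+(b^2+m)^2\lesssim bm .
\end{equation}
Now pair the function in \eqref{ht} with $J\in L^1(r\,dr)$. We have $\ip{A^*w}J=0$, and
differentiating $\ip h{J_\lambda}=0$ gives $\ip{h_t}J=-\dl\ip h{rJ'}=O(bm)$. Therefore
$|\dot b|\lesssim bm$, and \eqref{ht} gives the other half of \eqref{mod2}.
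\end{proof}

\section{Proof of the main estimate}\label{main_sect}

\begin{proof}[Proof of Proposition~\ref{main_prop}]
Again take $\lambda=1$ at the time considered. The last term of $\GG$ is
$O(b\|h\|_\infty\|w\|_\infty)=O(\epsilon m^2)$. Since $\|A^*w\|\simeq\|w\|_X$, this proves
$\GG+b^6\simeq m^2$.

We claim that
\begin{align}
  w_t&=v+F_1, & \|F_1\|_X&\lesssim b^2m,\label{w_eq}\\
  v_t+AA^*w&=2b\,r^{-1}J^2h+F_2, & \|F_2\|&\lesssim b^4+m^2 .\label{v_eq}
\end{align}
Indeed, \eqref{decomp} gives $F_1=b^2(b-\dl)L-2b\dot bK$, so \eqref{w_eq} follows from
Proposition~\ref{mod_prop}. For \eqref{v_eq}, insert $p=bJ+h$ on the right of \eqref{wave} and
replace $\phi$ by $I$ in the coefficients. This gives
\[
  q_{tt}+AA^*q=\frac{b^2J^3}r+\frac{2bJ^2h}r
  +O\Big(\frac{|u|}r\Big(\frac{|q|}r+b^2J^2\Big)+\frac{h^2+q^2}r\Big).
\]
By \eqref{elem}, \eqref{qu} and \eqref{mod1}, the error term has $L^2$ norm $O((b^2+m)^2)$. By
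\eqref{profiles}, $AA^*q=b^2J^3/r+AA^*w$, so the first term on the right cancels. Finally,
$q_{tt}-v_t=3b^2\dot bL+b^3\dl(2L+rL')$ has norm $O(b^4)$. This proves \eqref{v_eq}.

In view of \eqref{V}, the energy identity\footnote{The operator $AA^*$ differs from the fixed
self-adjoint operator $-\Delta+(k+1)^2r^{-2}$ by a bounded potential that is $C^1$ in time. At
our regularity the identity is justified as usual, by applying spectral cutoffs of the fixed
operator and passing to the limit.} for \eqref{w_eq}--\eqref{v_eq} is
\begin{equation}\label{en1}
\begin{split}
  \frac d{dt}\,\frac{\|v\|^2+\|A^*w\|^2}2
  &=2b\ip{r^{-1}J^2h}v-\dl\,\|Jw/r\|^2+\ip{F_2}v+\ip{A^*F_1}{A^*w}\\
  &=2b\ip{r^{-1}J^2h}v-b\,\|Jw/r\|^2+O\big(m(b^2+m)^2\big).
\end{split}
\end{equation}
The first term on the right has size $bm^2$, which is too large to be treated as an error. The
last term of $\GG$ removes it. We have $|\pa_t(b\lambda J_\lambda^2)|\lesssim b^2J^2$, so
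\eqref{w_eq} and \eqref{mod2} give
\begin{equation}\label{en2}
  \frac d{dt}\Big(2b\lambda\ip{r^{-1}J_\lambda^2h}w\Big)
  =2b\ip{r^{-1}J^2h}v-2b\ip{r^{-1}J^2w}{A^*w}+O(b^2m^2).
\end{equation}
The new quadratic term has a favorable sign. Integrating by parts and using $rJ'=kJ\cos I$,
\[
  -\ip{r^{-1}J^2w}{A^*w}=\int_0^\infty J^2w\Big(w_r+\frac{1+k\cos I}r\,w\Big)dr
  =\int_0^\infty\frac{J^2w^2}r\,dr=\|Jw/r\|^2 .
\]
Subtracting \eqref{en2} from \eqref{en1}, we conclude that
\[
  \dot\GG=-3b\,\|Jw/r\|^2+O\big(m(b^2+m)^2\big)\leq Cm\,(b^4+m^2).\qedhere
\]
\end{proof}

\appendix

\section{The local Cauchy problem}\label{local_app}

We include the standard local theory in the form used above.

\begin{lem}
For data with $(\phi-I,\phi_t)\in\HH$, equation \eqref{eq} has a unique maximal solution with
$(\phi-I,\phi_t)\in C([0,T);\HH)$, and $\phi_{tt}\in C([0,T);L^2)$. If $T<\infty$, then
$\|\phi/r\|_\infty$ is unbounded on $[0,T)$. If the data define a smooth map, then $\Phi$ is
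smooth for $t<T$.
\end{lem}

\begin{proof}
The function $U=\phi-I$ must solve
\[
  U_{tt}-\Delta U+\frac{k^2}{r^2}U=\mathcal N(U),\qquad
  \mathcal N(U)=\frac{2k^2}{r^2}\int_I^{I+U}\sin^2y\,dy .
\]
The left side is the free wave operator on $\R^{2+1}$ acting on $Ue^{ik\theta}$. In the polar
frame, the Hessian of $f(r)e^{ik\theta}$ has entries $f''$, $ik(f'/r-f/r^2)$ and
$f'/r-k^2f/r^2$, each multiplied by $e^{ik\theta}$. By \eqref{elem} and $k\geq2$, the space
$\HH$ is therefore the equivariant part of $(\dot H^1\cap\dot H^2)\times H^1$, and the free
evolution is a bounded, strongly continuous group on it.

Suppose that $|U_1|,|U_2|\leq Mr$ with $M\geq1$. Then $|\sin y|\lesssim\min(1,Mr)$ between
$I+U_1$ and $I+U_2$. Differentiating the formula for
$d=\mathcal N(U_1)-\mathcal N(U_2)$ once in $r$, we find
\[
  \|d\|+\|d\|_X\lesssim M\big(M+\|U_2'\|_\infty\big)\|U_1-U_2\|_X .
\]
By \eqref{elem}, the map $(U,U_t)\mapsto(0,\mathcal N(U))$ is thus Lipschitz on bounded subsets
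of $\HH$. The contraction principle gives a unique solution, which continues as long as its
$\HH$ norm stays bounded, and the equation gives $U_{tt}\in C([0,T);L^2)$. Taking $U_2=0$ and
applying Gronwall's inequality shows that the $\HH$ norm stays bounded on a finite interval if
$\|U/r\|_\infty$ does. Finally, $\nabla_{t,x}\Phi$ is bounded on compact subintervals of
$[0,T)$ by \eqref{elem}, and smooth solutions of a semilinear wave equation such as \eqref{WM}
persist as long as they and their first derivatives remain bounded.
\end{proof}

\end{document}
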